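\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Sd}{\mathcal{S}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\thick}{thick}
\DeclareMathOperator{\cone}{cone}

\title{Counting complements in $d$-cluster categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short proofs of two theorems of Zhou--Zhu and Wr{\aa}lsen on the $d$-cluster category of a hereditary algebra: $d$-cluster tilting, maximal rigid and complete rigid objects coincide, and an almost complete $d$-cluster tilting object has exactly $d+1$ complements, joined by a cycle of $d+1$ triangles. The count comes from one inequality: in the derived category, the top degree of an extension between two complements is superadditive. The proofs work over any field and for every $d\geq 1$. They use no reduction to a smaller category and no induction on the rank.
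\end{abstract}

\section{Introduction}

Cluster categories were introduced by Buan, Marsh, Reineke, Reiten and Todorov \cite{BMRRT} to model the combinatorics of cluster algebras. Let $H$ be a finite dimensional hereditary algebra with $n$ simple modules. In the cluster category of $H$, a rigid object is cluster tilting exactly when it is maximal rigid, and exactly when it has $n$ non-isomorphic indecomposable summands. Each summand of a basic cluster tilting object can be exchanged in a unique way, and two triangles join the old summand to the new one.

\medskip

The $d$-cluster category $\C=D^b(H)/\tau^{-1}[d]$ is triangulated by Keller's theorem \cite{Ke}. Thomas \cite{Th} and Zhu \cite{Zh} related it to the generalized cluster complexes of Fomin and Reading \cite{FR}. Zhou and Zhu \cite[Theorems 3.3 and 4.3]{ZZ}, and independently Wr{\aa}lsen \cite{W}, extended the results above to $\C$. The three kinds of rigid objects again coincide, and a basic almost complete $d$-cluster tilting object $X$ has exactly $d+1$ complements $X_0,\dots,X_d$, which occur in triangles
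\[
X_{i+1}\longrightarrow B_i\longrightarrow X_i\longrightarrow X_{i+1}[1],
\qquad B_i\in\add X,\quad X_{d+1}=X_0 .
\]
That there are at least $d+1$ complements was known from \cite{Zh,IY}. The difficulty is to show that there are no more.

Zhou and Zhu first mutate a maximal rigid object into the module category. They then compare the triangles above with the higher Auslander--Reiten angles of Iyama and Yoshino, by a case analysis on degrees, so as to apply a criterion from \cite{IY}. Wr{\aa}lsen replaces $H$ by a suitable derived equivalent algebra, localizes at a summand, follows rigid objects through the localization, and argues by induction on $n$.

\medskip

The aim of this paper is to prove both theorems directly. Lift the complements of $X$ to the usual fundamental domain in $D^b(H)$. Let $e(Y,Z)$ be the largest $i>0$ with $\Hom(Y,Z[i])\neq0$, or $0$ if there is none. We show that
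\[
e(U,Z)\ \geq\ e(U,Y)+e(Y,Z)
\]
whenever both terms on the right are positive. It follows that the relation $e>0$ orders the complements totally, and that $m+1$ complements produce a value $e\geq m$. In the fundamental domain $e\leq d$, so there are at most $d+1$ complements. Apart from the basic structure of $D^b(H)$ and $\C$, the only result we quote is a classical lemma of Happel and Ringel.

\medskip

Several ingredients are known, and we include their proofs so that the whole argument can be checked here. The passage between $\C$ and the fundamental domain appears in \cite{W}. Buan, Reiten and Thomas \cite{BRT} phrased it in terms of silting objects, and used it to carry the count of \cite{ZZ} over to $D^b(H)$; we go in the opposite direction. Lemmas \ref{trans} and \ref{count} are cases of results of Aihara and Iyama \cite[Section 2]{AI}. Completions of presilting objects over hereditary algebras are constructed in \cite{BRT,DF,APV}. Our construction iterates that of Bongartz \cite{B} and is closest to \cite[Proposition 4.2]{APV}. The lower bound is proved by the usual mutation argument \cite{BMRRT,IY,Zh,BRT}.

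Our contribution is the route to the upper bound through the inequality above. Its proof is related to \cite[Lemma 2.25]{AI}. The nearest earlier results say that the complements of an almost complete tilting module \cite{CHU}, or silting object (\cite{AI}, see \cite[Section 2]{G}), form a single chain of mutations. We do not need these, and the upper bound uses no mutation at all.

\medskip

Section 2 fixes notation and translates rigidity into the derived category. Section 3 identifies the three kinds of rigid objects. Section 4 proves the main theorem on complements. In Section 5 we read off the extension groups between the complements and the consequences for cluster complexes. The further results of \cite{ZZ}, on exchange teams and on the middle terms $B_i$, are not treated here.

\section{Basics on $d$-cluster categories}

Throughout, $K$ is a field, $H$ is a finite dimensional hereditary $K$-algebra with $n$ non-isomorphic simple modules, and $d\geq1$. Let $\D$ be the bounded derived category of finite dimensional $H$-modules. \emph{An unadorned $\Hom$ is always taken in $\D$.} We write $(-)^*$ for the $K$-dual.

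We use the following standard facts \cite{Ha}. The category $\D$ is Hom-finite and Krull--Schmidt, and $K_0(\D)\cong\mathbf Z^n$. Each indecomposable object has the form $M[k]$ for an indecomposable module $M$, and $k$ is called its \emph{degree}. A non-zero morphism between indecomposables raises the degree by $0$ or $1$, and by $0$ if its source is a shift of a projective module. The autoequivalence $\tau^{-1}$ does not lower degrees, and Serre duality reads $\Hom(A,B)\cong\Hom(B,\tau A[1])^*$.

\begin{lem}[{Happel--Ringel \cite[4.1, 4.2]{HR}}]\label{HR}
Let $M$ be a module with $\Ext^1_H(M,M)=0$. Its non-isomorphic indecomposable summands have division rings as endomorphism rings, and can be numbered $M_1,\dots,M_r$ so that $\Hom(M_j,M_i)=0$ for $j>i$.
\end{lem}

Put $F=\tau^{-1}[d]$. The \emph{$d$-cluster category} $\C$ has the same objects as $\D$, and
\[
\Hom_\C(Y,Z)=\bigoplus_{l\in\mathbf Z}\Hom(Y,F^lZ).
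\]
It is a Hom-finite Krull--Schmidt triangulated category, with shift induced from $\D$ \cite{Ke,BMRRT}. We write $\Ext^i(Y,Z)=\Hom_\C(Y,Z[i])$.

Let $\Sd\subset\D$ consist of the finite direct sums of indecomposables of degrees $0,\dots,d-1$ and objects $P[d]$ with $P$ projective. This is a fundamental domain for $F$: the projection $\D\to\C$ gives a bijection, compatible with direct sums, between the isomorphism classes in $\Sd$ and those in $\C$ (see \cite[Section 2.2]{BRT}). \emph{We always represent objects of $\C$ by objects of $\Sd$.}

\begin{defn}
An object $X$ of $\C$ is \emph{rigid} if $\Ext^i(X,X)=0$ for $1\leq i\leq d$. A rigid object $X$ is
\begin{enumerate}
\item \emph{$d$-cluster tilting} if $\Ext^i(X,Y)=0$ for $1\leq i\leq d$ implies $Y\in\add X$;
\item \emph{maximal rigid} if $X\oplus Y$ is rigid only for $Y\in\add X$;
\item \emph{complete rigid} if it has exactly $n$ non-isomorphic indecomposable summands.
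\end{enumerate}
A \emph{complement} of $X$ is an indecomposable $Y\notin\add X$ such that $X\oplus Y$ is $d$-cluster tilting. If $X$ has a complement, it is called an \emph{almost complete} $d$-cluster tilting object.
\end{defn}

For objects of $\D$ we write, following \cite{AI},
\[
A\geq B\quad\text{if}\quad\Hom(A,B[i])=0\ \text{ for all } i>0.
\]
This relation is not transitive in general. An object $T$ is \emph{presilting} if $T\geq T$. It is \emph{silting} if, in addition, the thick subcategory $\thick T$ that it generates is $\D$.

Note that $H\geq W$ means that $W$ has no summand of negative degree. An object of $\Sd$ has no non-zero morphism to an indecomposable of degree greater than $d$. Hence
\begin{equation}\label{window}
Y\in\Sd\ \text{ and }\ H\geq W\quad\Longrightarrow\quad Y\geq W[d].
\end{equation}

\begin{lem}\label{dict}
For $Y,Z\in\Sd$, we have $\Ext^i(Y,Z)=0$ for all $1\leq i\leq d$ if and only if $Y\geq Z$ and $Z\geq Y$. In particular this condition is symmetric in $Y$ and $Z$, and an object of $\Sd$ is rigid if and only if it is presilting.
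\end{lem}

\begin{proof}
Let $1\leq i\leq d$ and $l\geq1$. By \eqref{window}, $\Hom(Y,F^lZ[i])=0$. Serre duality gives
\[
\Hom(Y,F^{-l}Z[i])\cong\Hom(Z,F^{l-1}Y[d+1-i])^*,
\]
which vanishes for $l\geq2$, again by \eqref{window}. Therefore
\[
\Ext^i(Y,Z)\cong\Hom(Y,Z[i])\oplus\Hom(Z,Y[d+1-i])^*.
\]
Finally, $\Hom(Y,Z[j])=0=\Hom(Z,Y[j])$ for $j>d$ by \eqref{window}.
\end{proof}

\section{Maximal rigid objects are $d$-cluster tilting}

We begin with two facts about a silting object $T$. For $W\in\D$, choose a triangle
\[
\Omega W\longrightarrow T_W\longrightarrow W\longrightarrow \Omega W[1]
\]
in which $T_W\to W$ is a right $\add T$-approximation. Applying $\Hom(T,-)$ shows that
\begin{equation}\label{syz}
T\geq W\quad\Longrightarrow\quad T\geq\Omega W .
\end{equation}

\begin{lem}\label{trans}
Let $T$ be silting and $A\geq T\geq W$. Then every morphism $A\to W$ factors through an object of $\add T$. In particular, $A\geq T\geq A$ implies $A\in\add T$.
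\end{lem}

\begin{proof}
Call $N\geq0$ a \emph{bound} for an object $U$ if $U\geq V[N]$ for all $V$ with $T\geq V$. The objects that have a bound form a thick subcategory containing $T$, so $A$ has a bound $N$. If $N>0$ and $T\geq V$, then by \eqref{syz} both ends of the exact sequence
\[
\Hom(A,T_V[N])\longrightarrow\Hom(A,V[N])\longrightarrow\Hom(A,\Omega V[N+1])
\]
vanish, so $N-1$ is also a bound. Thus $0$ is a bound for $A$. In particular $\Hom(A,\Omega W[1])=0$, and every morphism $A\to W$ factors through $T_W$. For the last assertion, apply this to the identity of $A$.
\end{proof}

\begin{lem}\label{count}
A silting object $T$ has exactly $n$ non-isomorphic indecomposable summands.
\end{lem}

\begin{proof}
We show that the classes of these summands $T_1,\dots,T_r$ form a basis of $K_0(\D)$.

Let $A\in\D$. After shifting $A$, we have $T\geq A\geq T[m]$ for some $m\geq0$. If $m>0$, then applying $\Hom(-,T)$ to the triangle defining $\Omega A$ gives $\Omega A\geq T[m-1]$. By repetition, $T\geq\Omega^mA\geq T$, so $\Omega^mA\in\add T$ by Lemma \ref{trans}. Since $[W]=[T_W]-[\Omega W]$ for all $W$, the class $[A]$ lies in the span of the $[T_i]$.

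Number the $T_i$ by increasing degree, and within each degree as in Lemma \ref{HR}. For $j\geq i$ we have $\Hom(T_j,T_i[k])=0$ unless $j=i$ and $k=0$: this holds for $k>0$ since $T\geq T$, and for $k\leq0$ by the numbering. So the Euler form $\sum_k(-1)^k\dim_K\Hom(-,-[k])$ is triangular on the $[T_i]$, with non-zero diagonal. Hence the $[T_i]$ are linearly independent.
\end{proof}

The next lemma shows that a rigid object can always be completed by a module.

\begin{lem}\label{complete}
If $X\in\Sd$ is presilting, there is a module $M$ such that $X\oplus M$ is silting.
\end{lem}

\begin{proof}
Put $N_d=H$. For $j=d,\dots,1$ in turn, complete a right $\add X[-j]$-approximation of $N_j$ to a triangle
\[
U_j[-j]\longrightarrow N_j\longrightarrow N_{j-1}\longrightarrow U_j[1-j],\qquad U_j\in\add X,
\]
and let $u\colon H\to N_0$ be the composite of the middle maps. We claim:
\begin{enumerate}
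\item[(a)] $X\geq N_0$;
\item[(b)] if $H\geq W$ and $X\geq W$, then $N_0\geq W$;
\item[(c)] $\cone(u)\in\thick X$.
\end{enumerate}
For (a), start from $X\geq N_d[d]$, which holds by \eqref{window}. Suppose $X\geq N_j[j]$. For $i\geq j$ the sequence
\[
\Hom(X,U_j[i-j])\longrightarrow\Hom(X,N_j[i])\longrightarrow\Hom(X,N_{j-1}[i])\longrightarrow0
\]
is exact. Its first map is onto if $i=j$, and its middle term is zero if $i>j$. So $X\geq N_{j-1}[j-1]$, and (a) follows. For (b), note that $U_j[1-j]\geq W$, so $N_j\geq W$ implies $N_{j-1}\geq W$. Claim (c) follows from the octahedral axiom.

As $H$ is hereditary, $N_0=M\oplus M'$, where $M$ is a module and $M'$ has no summand of degree $0$. By (a), $X\geq X\oplus M$. Also $H\geq X\oplus M$, so (b) gives $M\geq X\oplus M$. Thus $X\oplus M$ is presilting.

Since $\Hom(H,M')=0$, we have $\cone(u)\cong\cone(v)\oplus M'$, where $v\colon H\to M$ is the first component of $u$. By (c), $\cone(v)\in\thick X$. Hence $\thick(X\oplus M)$ contains $H$, and so equals $\D$.
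\end{proof}

\begin{thm}\label{equiv}
For a rigid object $X$ of $\C$, the following are equivalent:
\begin{enumerate}
\item $X$ is $d$-cluster tilting;
\item $X$ is maximal rigid;
\item $X$ is complete rigid;
\item $X$ is silting in $\D$.
\end{enumerate}
\end{thm}

\begin{proof}
The implication $1\Rightarrow2$ is clear. Lemmas \ref{dict} and \ref{trans} give $4\Rightarrow1$, and Lemma \ref{count} gives $4\Rightarrow3$. Now take $M$ as in Lemma \ref{complete}. The silting object $X\oplus M$ lies in $\Sd$, so it is rigid, and it has $n$ non-isomorphic indecomposable summands. Either of the conditions 2 and 3 therefore forces $M\in\add X$, and then $X$ is silting.
\end{proof}

\section{The complements of an almost complete $d$-cluster tilting object}

In this section $X$ is a basic almost complete $d$-cluster tilting object. By Theorem \ref{equiv}, $X$ has $n-1$ indecomposable summands, and its complements are the indecomposables $Y\notin\add X$ with $X\oplus Y$ rigid. For each complement $Y$, the object $X\oplus Y$ is silting.

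For complements $Y$ and $Z$, let $e(Y,Z)$ be the least integer $k\geq0$ with $Y\geq Z[k]$. If $k=e(Y,Z)$ is positive, then $\Hom(Y,Z[k])\neq0$. We have $e(Y,Y)=0$, and $e(Y,Z)\leq d$ by \eqref{window}. The following lemma is the key step.

\begin{lem}\label{key}
Let $U,Y,Z$ be complements of $X$ such that $k=e(U,Y)$ and $l=e(Y,Z)$ are positive. Then $e(U,Z)\geq k+l$.
\end{lem}

\begin{proof}
Put $T=X\oplus Y$, $A=U[-k]$ and $W=Z[l]$. We have $U\geq X\geq Z$, so the choice of $k$ and $l$ gives
\[
A\geq T\geq W,\qquad\Hom(A,X)=0=\Hom(X,W),\qquad\Hom(A,Y)\neq0\neq\Hom(Y,W).
\]
It suffices to prove that $\Hom(A,W)\neq0$.

By Lemma \ref{HR}, $\End_\D(Y)$ is a division ring. A basis of $\Hom(Y,W)$ over this ring defines a morphism $f\colon Y^r\to W$, with $r\geq1$, such that $\Hom(Y,f)$ is bijective. Since $\Hom(X,W)=0$, the map $f$ is a right $\add T$-approximation. So in the triangle
\[
W'\stackrel{g}{\longrightarrow}Y^r\stackrel{f}{\longrightarrow}W\longrightarrow W'[1]
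\]
we have $T\geq W'$, by \eqref{syz}.

Let $a\colon A\to Y^r$ satisfy $fa=0$. Then $a=gb$ for some $b\colon A\to W'$. By Lemma \ref{trans}, $b$ factors through $\add T$. As $\Hom(A,X)=0$, it factors as
\[
A\stackrel{b'}{\longrightarrow}Y^s\stackrel{b''}{\longrightarrow}W'.
\]
Now $f(gb'')=0$ and $\Hom(Y,f)$ is injective, so $gb''=0$ and hence $a=0$. Thus the non-zero space $\Hom(A,Y^r)$ embeds in $\Hom(A,W)$.
\end{proof}

\begin{prop}\label{upper}
Up to isomorphism, $X$ has at most $d+1$ complements.
\end{prop}

\begin{proof}
Write $Y\succ Z$ if $e(Y,Z)>0$. This relation is irreflexive, and it is transitive by Lemma \ref{key}. If neither $Y\succ Z$ nor $Z\succ Y$, then $X\oplus Y\oplus Z$ is rigid by Lemma \ref{dict}, so $Y\cong Z$ by the maximality of $X\oplus Y$. Any $m+1$ non-isomorphic complements can therefore be arranged as $Y_m\succ\dots\succ Y_0$. Lemma \ref{key} then gives
\[
m\ \leq\ \sum_{i=1}^m e(Y_i,Y_{i-1})\ \leq\ e(Y_m,Y_0)\ \leq\ d.\qedhere
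\]
\end{proof}

It remains to produce $d+1$ complements. We do this by mutation in $\C$. Recall that in a Hom-finite Krull--Schmidt category minimal approximations exist and are unique up to isomorphism, that they are compatible with direct sums, and that every approximation is the direct sum of a minimal one and a zero map.

\begin{lem}\label{mut}
Let $Y$ be a complement of $X$, and let
\[
Y'\stackrel{g}{\longrightarrow}B\stackrel{f}{\longrightarrow}Y\stackrel{\delta}{\longrightarrow}Y'[1]
\]
be a triangle in $\C$ with $f$ a minimal right $\add X$-approximation. Then $\delta\neq0$, the map $g$ is a minimal left $\add X$-approximation, and $Y'$ is a complement of $X$.
\end{lem}

\begin{proof}
Since $Y\notin\add X$, we have $\delta\neq0$. As $\Ext^1(Y,X)=0$, it follows that $Y'\notin\add X$, and also that $g$ is a left $\add X$-approximation. If $g$ were not minimal, a non-zero summand of $B$ would be a summand of $Y$, which is impossible.

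Suppose that $Y'=Y_1\oplus Y_2$ with $Y_1,Y_2\neq0$. Then $g$ is isomorphic to the direct sum of minimal left approximations $g_1,g_2$ of $Y_1,Y_2$, and $Y\cong\cone(g_1)\oplus\cone(g_2)$. So one of $g_1,g_2$ is an isomorphism. Then $f$ vanishes on a non-zero summand of $B$, contrary to its minimality. Hence $Y'$ is indecomposable.

We must still show that $X\oplus Y'$ is rigid. Let $1\leq i\leq d$. For $V\in\C$ with $\Ext^i(V,X)=0$, the group $\Ext^i(V,Y')$ is the cokernel of the map
\[
\Hom_\C(V,B[i-1])\longrightarrow\Hom_\C(V,Y[i-1])
\]
induced by $f$. For $V=X$ this map is onto: if $i=1$ because $f$ is an approximation, and if $i>1$ because the target is zero. Thus $\Ext^i(X,Y')=0$ for $1\leq i\leq d$, and by the symmetry in Lemma \ref{dict} also $\Ext^i(Y',X)=0$. Now take $V=Y'$. Any morphism $Y'\to Y[i-1]$ equals $hg$ for some $h\colon B\to Y[i-1]$, because $\Ext^i(Y,Y)=0$. Moreover $h$ factors through $f[i-1]$, because $\Ext^i(B,Y')=0$. So the map is onto again, and $\Ext^i(Y',Y')=0$.
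\end{proof}

We can now prove the main theorem.

\begin{thm}\label{main}
Let $d\geq1$, let $X$ be a basic almost complete $d$-cluster tilting object in $\C$, and let $X_0$ be a complement. Up to isomorphism, $X$ has exactly $d+1$ complements $X_0,\dots,X_d$. They occur in triangles
\[
X_{i+1}\stackrel{g_i}{\longrightarrow}B_i\stackrel{f_i}{\longrightarrow}X_i\stackrel{\delta_i}{\longrightarrow}X_{i+1}[1],\qquad 0\leq i\leq d,\tag{$*$}
\]
where $X_{d+1}\cong X_0$, each $f_i$ is a minimal right $\add X$-approximation, and each $g_i$ is a minimal left $\add X$-approximation.
\end{thm}

\begin{proof}
Repeated use of Lemma \ref{mut} gives complements $X_i$ and triangles $(*)$ for all $i\geq0$. Applying $\Hom_\C(X_i,-)$ to the $j$-th triangle, we get
\begin{equation}\label{shift}
\Ext^k(X_i,X_j)\cong\Ext^{k+1}(X_i,X_{j+1})\qquad\text{for }1\leq k\leq d-1.
\end{equation}
For $1\leq k\leq d$ it follows that $\Ext^k(X_i,X_{i+k})\cong\Ext^1(X_i,X_{i+1})$, which contains $\delta_i\neq0$. Since $X_i$ is rigid, $X_i\not\cong X_{i+k}$.

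So $X_0,\dots,X_d$ are pairwise non-isomorphic, and by Proposition \ref{upper} there are no other complements. The complement $X_{d+1}$ is not isomorphic to any of $X_1,\dots,X_d$, so it is isomorphic to $X_0$.
\end{proof}

\section{Relations between complements, and cluster complexes}

We keep the notation of Theorem \ref{main} and read indices modulo $d+1$. The extension groups between the complements now follow by dimension shifting, as in \cite[Section 5]{ZZ}.

\begin{cor}
For $1\leq k\leq d$, the group $\Ext^k(X_i,X_j)$ is non-zero if and only if $j\equiv i+k$. If $d\geq2$, then $\End_\C(X_i)$ is a division ring, and $\Ext^k(X_i,X_{i+k})$ has dimension one over it.
\end{cor}

\begin{proof}
Write $j\equiv i+m$ with $0\leq m\leq d$. By \eqref{shift}, $\Ext^k(X_i,X_j)$ is isomorphic to $\Ext^{k-m}(X_i,X_i)=0$ if $m<k$, and to $\Ext^{k+d+1-m}(X_i,X_i)=0$ if $m>k$. If $m=k$, it is isomorphic as an $\End_\C(X_i)$-module to $\Ext^1(X_i,X_{i+1})$, which by $(*)$ is a non-zero quotient of $\End_\C(X_i)$. For $d\geq2$ and $l\neq0$, the degrees of $X_i$ and $F^lX_i$ differ by at least $2$. So $\End_\C(X_i)=\End_\D(X_i)$, which is a division ring by Lemma \ref{HR}.
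\end{proof}

The \emph{cluster complex} of $\C$ has as its faces the sets of isomorphism classes of indecomposables whose direct sum is rigid \cite{Zh}. An indecomposable of degree $k\leq d-1$ has \emph{color} $k+1$, and one of degree $d$ has color $1$. We recover \cite[Proposition 7.2]{ZZ}.

\begin{cor}
Every facet of the cluster complex has $n$ vertices. Every face with $n-1$ vertices lies in exactly $d+1$ facets, and has complements of all $d$ colors.
\end{cor}

\begin{proof}
By Theorems \ref{equiv} and \ref{main}, only the assertion on colors needs proof. Order the complements as $Y_d\succ\dots\succ Y_0$. The inequalities in the proof of Proposition \ref{upper} are then equalities, so $e(Y_i,Y_{i-1})=1$ and $e(Y_d,Y_0)=d$. From $\Hom(Y_i,Y_{i-1}[1])\neq0$ we get $\deg Y_i-\deg Y_{i-1}\in\{0,1\}$. From $\Hom(Y_d,Y_0[d])\neq0$ and \eqref{window} we get $\deg Y_0=0$ and $\deg Y_d\geq d-1$. Hence each of the degrees $0,\dots,d-1$ occurs.
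\end{proof}

\end{document}
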